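# Infinite-Randomness Criticality in Continuously Driven Ising Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transitions between disordered Floquet phases are expected to be governed by infinite-randomness fixed points, but the microscopic renormalization-group arguments for this are perturbative and need a piecewise constant drive. We prove the predicted spectral behavior for the noninteracting random Ising chain under continuous driving, including a sinusoidal field of random amplitude and phase, at any frequency and any nonzero disorder strength. The quasienergies nearest $0$ and $\pi$ follow from Fisher's decimation of an effective random walk. On every critical line, and at multicritical points, the gap obeys the Fisher–Young law and the density of states has a Dyson singularity.

## I. Introduction

A periodic drive can give a disordered system phases with no static counterpart. The standard example is the driven Ising chain, whose four phases differ by the presence of Majorana edge modes at quasienergies $0$ and $\pi$ [1].

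For the static chain, the transition is described by Fisher's real-space renormalization group (RSRG) [2], which amounts to decimating a random walk [3]. It predicts a gap $\epsilon$ with $\ln(1/\epsilon)\sim\sqrt L$, a universal distribution of this quantity [4], and Dyson's singularity in the density of states [5]. The singularity has been proved for static hopping chains and related models [6], and is expected in static Majorana wires with finitely many channels [7].

Monthus [8] and Yao *et al.* [9] carried this picture over to two-step drives in restricted parameter ranges; related lattice models are studied in Ref. [10]. Berdanier, Kolodrubetz, Parameswaran and Vasseur [11,12] treated the whole phase diagram of the two-step drive. Their Floquet RSRG finds random Ising criticality at both $0$ and $\pi$. It is a second-order expansion that requires a strong factor to be split off from the Floquet operator, and they left the sinusoidal drive open for this reason [12]. A continuous drive couples infinitely many harmonics, so the usual theory of products of random matrices does not apply either. Localization has been proved for driven systems at strong disorder and sufficiently high frequency [13], but we know of no derivation of the critical behavior.

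In this work we solve this problem for the noninteracting chain with generic disorder in the drive, without using a small parameter. We transfer in space, on a Fock space of functions of time, as in the influence-matrix approach [14]. The main task is to exclude cancellations in products of the resulting compact operators. Two new ingredients do this: an explicit construction that reaches every harmonic at polynomial cost, and a small-value estimate that improves itself when the chain is cut. The use of Cartan's lemma is borrowed from localization theory [15], and a minimal-rank argument from Goldsheid and Margulis [16].

Section II defines the effective walk and states the theorem. Section III proves the estimates on operator products. Section IV applies them to the driven chain, and Section V discusses what remains open.

## II. Floquet RSRG via Spatial Transfer Operators

### A. The model

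We choose units in which the period is $2\pi$, so that low frequency means large couplings. The open chain is

$$
H(t)=\frac12\sum_{j=1}^L h_j(t)\sigma^x_j+\frac12\sum_{j=1}^{L-1}J_j(t)\sigma^z_j\sigma^z_{j+1}
=\frac i2\sum_{a=1}^{2L-1}g_a(t)\gamma_a\gamma_{a+1},\tag{1}
$$

with Majorana operators $\gamma_a$, $g_{2j-1}=h_j$ and $g_{2j}=J_j$.

**Assumption.** The field $h_j$ is a linear combination of finitely many fixed bounded real waveforms, which include $1$, $\cos t$ and $\sin t$. The same holds for $J_j$, whose waveforms need only include $1$. The vectors $\lambda_j\in\mathbb R^q$ of coefficients of $(h_j,J_j)$ are independent and have a common compactly supported density with Lipschitz square root.

Every compactly supported $C^2$ density qualifies, whatever its center and width. The basic example has static bonds and $h_j(t)=h_j+a_j\cos t+b_j\sin t$. Another is any bounded mean drive with arbitrarily weak disorder of the stated kind.

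Let $F$ be the evolution over one period, and write $F^\dagger\gamma_aF=\sum_bU_{ab}\gamma_b$. Fix $\theta\in\{0,\pi\}$, which we usually omit from the notation. The eigenvalues of $U$ are $e^{i(\theta\pm\epsilon_m)}$ with $0\le\epsilon_1\le\dots\le\epsilon_L\le\pi$. Let $N(\epsilon)$ be the mean number of $\epsilon_m\le\epsilon$ per spin as $L\to\infty$.

For a set $I$ of Majorana sites, let $Z_I$ be the coefficient in $F$ of the ordered monomial over $I$ if $\theta=\pi$, and over the complement of $I$ if $\theta=0$. An orthogonal change of Majorana basis turns $F$ into a product of commuting two-Majorana rotations and preserves the total weight of the monomials of each degree. Hence

$$
\sum_{|I|=2k}|Z_I/Z_\emptyset|^2=\sum_{m_1<\dots<m_k}e^{2(y_{m_1}+\dots+y_{m_k})},\qquad y_m=\ln\cot\frac{\epsilon_m}2 .
$$

Each side has at most $(2L)^{2k}$ terms, so

$$
y_1+\dots+y_k=\max_{|I|=2k}\ln|Z_I/Z_\emptyset|+O(k\ln L).\tag{2}
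$$

### B. The transfer operator

Let $\mathcal F$ be the fermionic Fock space over $L^2((0,2\pi),dt/2)$, with vacuum $|\emptyset\rangle$. Let $P_k$ project on $k$ particles and $\Pi_p$ on parity $p$. Let $\Lambda(g)$ multiply a $k$-particle function by $g(t_1)\cdots g(t_k)$. Define $W$ by the kernel

$$
W(s_1,\dots,s_k;t_1,\dots,t_l)=\operatorname{sgn}(s_k,\dots,s_1,t_1,\dots,t_l),
$$

where sgn is the sign of the permutation that sorts the times in decreasing order.

Expand $F$ in its Dyson series. A bond acting at times $t_1,\dots,t_k$ contributes $\gamma_a(t_1)\cdots\gamma_a(t_k)\gamma_{a+1}(t_k)\cdots\gamma_{a+1}(t_1)$ under fermionic time ordering. Sorting the operators on each site gives one factor of $W$. The coefficient of $\gamma_1^{p_1}\gamma_2^{p_1+p_2}\cdots\gamma_{2L}^{p_{2L-1}}$ is therefore exactly

$$
\langle\emptyset|W\Lambda(g_1)\Pi_{p_1}W\cdots\Lambda(g_{2L-1})\Pi_{p_{2L-1}}W|\emptyset\rangle .\tag{3}
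$$

Put $p'=p$ for $\theta=\pi$ and $p'=1-p$ for $\theta=0$, and define

$$
T(J)=\sum_p\Pi_pW\Lambda(J)\Pi_{p'}W\Pi_p,\qquad A(\lambda)=\Lambda(h)T(J),\qquad A_j=A(\lambda_j).
$$

These operators conserve parity. The amplitude $Z_\emptyset$ is a matrix element of $A_1\cdots A_{L-1}$ in the *reference* sector, which is even for $\theta=\pi$ and odd for $\theta=0$. In $Z_I$, each site of $I$ switches between this sector and the other, *flipped*, sector.

### C. The effective walk

Let $\mathcal L_{\rm r}(i,j)$ and $\mathcal L_{\rm f}(i,j)$ denote $\ln\|A_{i+1}\cdots A_j\|$ in the two sectors. Set

$$
\xi(i,j)=\mathcal L_{\rm f}(i,j)-\mathcal L_{\rm r}(i,j),\qquad V_j=\xi(0,j).
$$

For a path $V$ on $[0,L]$, let $G_0=0$ and

$$
G_k(V)=\max_{i_1\le j_1\le\dots\le i_k\le j_k}\sum_{m=1}^k(V_{j_m}-V_{i_m}),\qquad \Gamma_k=G_k-G_{k-1}.
$$

The $\Gamma_k$ are Fisher's RG scales. His rule removes the smallest ascent or descent between the first minimum and the last maximum, and merges its neighbors [3]. When $k$ ascents remain, this step has height $G_k-G_{k-1}$, and its removal leaves $G_1,\dots,G_{k-1}$ unchanged. Thus $\Gamma_k$ is the scale of the $k$th decimation counted from the last.

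**Theorem.** For each $\theta\in\{0,\pi\}$ there are numbers $\delta_\theta$ and $\sigma_\theta\ge0$ such that $(V_{\lfloor xL\rfloor}-\delta_\theta xL)/\sqrt L$ converges in law to $\sigma_\theta B_x$, where $B$ is standard Brownian motion on $[0,1]$. Moreover:

(i) For all fixed $k$ and $\eta,a>0$, with probability $1-O(L^{-a})$,

$$
|\ln(1/\epsilon_k)-\Gamma_k(V)|\le L^\eta .
$$

In particular $L^{-1}\ln(1/\epsilon_1)\to\max(\delta_\theta,0)$ in probability.

(ii) If $\delta_\theta=0$, then $\sigma_\theta>0$. The variables $\ln(1/\epsilon_k)/(\sigma_\theta\sqrt L)$ converge jointly to $\Gamma_k(B)$, and for $x>0$

$$
\mathbb P\big[\ln(1/\epsilon_1)\le x\sigma_\theta\sqrt L\big]\to\frac4\pi\sum_{n\ge0}\frac{(-1)^n}{2n+1}e^{-(2n+1)^2\pi^2/8x^2}.\tag{4}
$$

(iii) If $\delta_\theta=0$, then as $\epsilon\to0$,

$$
N(\epsilon)=\frac{\sigma_\theta^2+o(1)}{2\ln^2\epsilon}.\tag{5}
$$

(iv) The drift $\delta_\theta$ is continuous under translations of the disorder distribution.

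Section IV E shows that critical and multicritical points occur. For comparison, a two-step drive with pulse areas $\phi_h,\phi_J$ makes Eq. (3) factorize. The corresponding drifts are $\mathbb E\ln|\tan(\phi_J/2)|\mp\mathbb E\ln|\tan(\phi_h/2)|$, and the upper sign reproduces the criterion of Ref. [8].

## III. Products of Transfer Operators

We work in one parity sector. Constants depend on the waveforms, and on the density only through bounds on its support and on the Lipschitz constant of its square root.

A *letter* is a vector $\lambda\in\mathbb C^q$, with the maximum norm. For a word $w$, $A_w$ is the corresponding product, and $A_{(n)}$ is a product of $n$ independent random factors. Fix large constants $R_0$ and $C_0$, with the support of the density inside $|\lambda|\le R_0$.

Let $\mathcal W_n$ be the set of operators $\int A_w\,d\omega(w)$, where $\omega$ is a complex measure of total variation at most $C_0^n$ on words of $n$ letters with $|\lambda|\le R_0$. Then $\mathcal W_n\mathcal W_m\subset\mathcal W_{n+m}$.

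### A. Reaching every harmonic

We will construct a rank-one idempotent $E$ that cuts the chain. For a nonzero operator or vector $X$, define its *depth* $D(X)$ as the least $n\ge1$ such that

$$
\|EOX\|\ge e^{-n}\|X\|\quad\text{for some }O\in\mathcal W_n .
$$

Define $D'(Y)$ in the same way using $\|YOE\|$.

**Lemma 1.**

(a) $A$ is entire, and $\|A_w\|_{\rm HS}\le\exp[C\sum_j(1+|\lambda_j|)+C\max_j|\lambda_j|^2]$.

(b) There is a rank-one idempotent $E$ that lies in $\mathcal W_n$ for every $n\ge3$.

(c) If $\|A(\lambda)X\|\ge e^{-\kappa}\|X\|$ with $\kappa\ge1$ and $|\lambda|\le R_0$, then $D(X)\le e^{C\kappa}$. The mirror statement holds for $D'$.

(d) Every nonzero operator has finite depths.

*Proof.* Since the kernel of $W$ has modulus one, the kernel of $A_w$ is bounded by $\prod_a|h_1(s_a)|$ times a factor $\exp(\int|g|\,dt/2)$ for each internal bond. Squaring and integrating with the Fock weights $1/(k!\,l!)$ gives (a).

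*Static bonds.* Use Fourier modes $\nu\in\mathbb Z+\theta/2\pi$ and the basis $|S\rangle$ labeled by finite sets of modes. For constant $J$, Wick's theorem expresses the kernel of $T(J)$ as a Pfaffian of the two-site propagator

$$
\begin{pmatrix}i\nu&-J\\J&i\nu\end{pmatrix}^{-1}=\frac1{J^2-\nu^2}\begin{pmatrix}i\nu&J\\-J&i\nu\end{pmatrix}.
$$

In operator form,

$$
T(J)=z(J)\,e^{R_+}\,\Theta\,e^{R_-},\qquad \Theta|S\rangle=\prod_{\nu\in S}\tau(\nu)\,|S\rangle,\qquad\tau(\nu)=\frac J{J^2-\nu^2}.\tag{6}
$$

Here $z=\cos\pi J$ for $\theta=\pi$ and $z=\sin\pi J$ for $\theta=0$. The operator $R_+$ creates, and $R_-$ annihilates, the pairs $(\nu,-\nu)$, $\nu>0$, with amplitude $\nu/(J^2-\nu^2)$ up to a phase. At zeros of $z$ we take the limit.

Fix $J_0$ with $J_0^2=i$. Unless stated otherwise, $z$, $\Theta$ and $R_\pm$ are evaluated at $J_0$.

By Cauchy's formula applied to $\Lambda(x+ye^{\pm it})$ on $|x|=|y|=1$, any factor $\Lambda(h)$ in a word can be replaced by $P_k$ or $K^\pm P_k$ without increasing the total variation. Here $K^\pm=\sum_\nu c^\dagger_{\nu\pm1}c_\nu$.

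*The cut.* Choose a unit vector $e$ as follows.

- In the even sector, $e=|\emptyset\rangle$ and $P_0=|e\rangle\langle e|$.
- In the odd sector at $\theta=0$, $e=|\{0\}\rangle$ and $P_1T(0)P_1=\pi|e\rangle\langle e|$.
- In the odd sector at $\theta=\pi$, $e=|\{\frac12\}\rangle$. The operator $P_1T(\frac12)P_1$ is a multiple of the projection on $\nu=\pm\frac12$, so $P_1T(\frac12)K^+P_1T(\frac12)K^-P_1\propto|e\rangle\langle e|$.

Put $E=|e\rangle\langle e|T(J_0)/\langle e|T(J_0)|e\rangle$. It is a combination of words of length at most three. For the appropriate $k\le1$, $P_kT(J_0)e$ is a nonzero multiple of $e$. Words can therefore be padded at a constant cost per letter, which gives (b).

*Reaching basis states.* Fix $M\ge2$. By induction on $k\le2M+1$, we write each $k$-particle basis state of the sector with all $|\nu|\le8M-k$ as a combination of vectors $A_we$. We use three operations.

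1. *Adding a pair.* Let $\nu_*$ be the smallest positive frequency, and let $S$ consist of the next $k-2$ frequencies. By Eq. (6), $P_kT(\nu_*)|S\rangle$ is a nonzero multiple of $|S\cup\{\pm\nu_*\}\rangle$, because only the resonant pair survives the zero of $z$.

2. *Applying $\Theta$.* For a $k$-particle vector $x$ we have $P_kT(J_0)e^{-R_-}x=z\Theta x$. The difference $e^{-R_-}x-x$ has fewer particles and no new frequencies. It is already available if all frequencies satisfy $|\nu|\le8M-k+1$. So from $x$ we obtain $\Theta x$ and $K^\pm\Theta x$.

3. *Moving one particle.* The vector $K^+\Theta|S\rangle$ is a sum of at most $k$ basis states. Their $\Theta$-eigenvalues are a common factor times $\tau(\nu+1)/\tau(\nu)$, where $\nu$ is the particle that moved. These are distinct, since

$$
\frac{\tau(\nu+1)}{\tau(\nu)}-\frac{\tau(\mu+1)}{\tau(\mu)}=\frac{(\nu-\mu)(2i+2\nu\mu+\nu+\mu)}{[i-(\nu+1)^2][i-(\mu+1)^2]}
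$$

has modulus at least $cM^{-4}$. A Lagrange polynomial in $\Theta$ of degree less than $k$ isolates any one of them. The same holds for $K^-$.

The first operation, or $e$ itself when $k\le1$, supplies one $k$-particle state. All others follow in $O(M^2)$ moves. In total there are $O(M^4)$ consecutive steps. Each adds at most one letter and multiplies the largest total variation used so far by at most $\exp(M^C)$. The adjoint of Eq. (6) has the same form, so the construction also works for covectors.

Let $Q_M$ project on states with all $|\nu|\le M$. After padding, we have shown that for every unit $u\in\operatorname{ran}Q_M$ and every bond waveform $J$ with coefficients bounded by $R_0$,

$$
|u\rangle\langle e|T(J_0)\in\mathcal W_n,\qquad |e\rangle\langle u|T(J)\in\mathcal W_n\qquad(n\ge M^C).\tag{7}
$$

*Depth.* In any one variable, the kernel of $W$ is a step function with at most $k+l$ jumps. Its Fourier coefficients in that variable are $O((k+l)/|\nu|)$. Summing as in (a) gives

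$$
\|\Lambda(h)(1-Q_M)T(J)\|+\|A(\lambda)(1-Q_M)\|\le CM^{-1/2}.
$$

Under the hypothesis of (c), take $M=\lceil Ce^{2\kappa}\rceil$. Then $\|\Lambda(h)Q_MT(J)X\|\ge\frac12e^{-\kappa}\|X\|$, while $\|\Lambda(h)Q_M\|\le C^M$. Hence $\|\langle u|T(J)X\|\ge C^{-M}\|X\|$ for some unit $u\in\operatorname{ran}Q_M$. The second operator in Eq. (7) now gives $D(X)\le M^C$. For the mirror statement use $O=A(\lambda)|u\rangle\langle e|T(J_0)$.

Finally, no $\tau(\nu)$ vanishes at $J_0$. Moving $c_\nu$ or $c_\nu^\dagger$ through Eq. (6) thus produces a finite linear combination of such operators. The null space of $T(J_0)$ on $\mathcal F$ is therefore invariant under all of them, and is zero by irreducibility of the Fock representation. The same holds for the adjoint. Now (c), with $h=1$ and $J=J_0$, gives (d). ∎

### B. Loss of norm along the chain

**Lemma 2.** Let $\Phi$ be an entire operator-valued function of $n$ letters. Suppose $\|\Phi\|\le1$ when all $|\lambda_j|\le R$, and $\|\Phi\|\ge e^{-b}$ at some point with all $|\lambda_j|\le R_0$. If $R$ exceeds a constant $R_1$, then for $0<p<1$, with probability at least $1-p$,

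$$
-\ln\|\Phi\|\le b\left[C+\frac{3\ln(n/p^4)}{4\ln R}\right].
$$

*Proof.* Taking a matrix element, we may assume $\Phi$ is scalar. Let $\lambda^0$ be the given point and $\varrho=R/5R_0$. Apply Hadamard's convexity theorem on ellipses with foci $\pm1$ to $\Phi(\operatorname{Re}\lambda^0+z\operatorname{Im}\lambda^0)$. It yields a real point $\lambda^1$ with $|\lambda^1_j|\le2R_0$ and $|\Phi(\lambda^1)|\ge e^{-b'}$, where $b'=b\ln\varrho/(\ln\varrho-1)$.

For $\lambda$ in the support, $f(z)=\Phi(\lambda^1+z(\lambda-\lambda^1))$ is bounded by one on $|z|\le\varrho$. By Jensen's formula, its number of zeros in $|z|\le3$ satisfies

$$
n_z\le \frac{b'}{\ln(\varrho/3)}\le\frac{3b}{2\ln R}.
$$

Divide out their Blaschke product. Apply Harnack's inequality to the quotient and Cartan's lemma [17] to the zeros. For $|z|\le2$, outside discs of total radius $u$, this gives

$$
-\ln|f(z)|\le5b'+n_z\ln(4e\varrho/u).
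$$

Now take $z$ uniform in $[1-cp/\sqrt n,1]$ and $u=cp^2/(4\sqrt n)$. The bound fails with probability at most $p/2$.

Since the square root of the density is Lipschitz, the dilation by $z$ moves the law of each letter by $O(1-z)$ in Hellinger distance. It moves the joint law by at most $C\sqrt n(1-z)\le p/2$ in total variation, for small $c$. So the bound holds at $z=1$ with probability at least $1-p$. ∎

For $n\ge D(X)+D'(Y)+3$, insert the operator $O'EO\in\mathcal W_n$ between $Y$ and $X$, with $O,O'$ realizing the depths. Since $E$ has rank one, some word satisfies $\|YA_wX\|\ge e^{-Cn}\|Y\|\|X\|$. Lemma 2 with $R=R_1$ then gives, with probability at least $1-p$,

$$
\|YA_{(n)}X\|\ge(p/n)^{Cn}\|Y\|\|X\|.\tag{8}
$$

This allows a loss of $C\ln n$ per cell, which is too large to be combined with Lemma 1(c). The factor $3/4<1$ in Lemma 2 lets us make the constant arbitrarily small.

**Lemma 3.** For every $\eta>0$ there is $C_\eta$ such that, if $r\ge C_\eta D(X)$, then with probability at least $1-p-e^{-r/C_\eta}$,

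$$
\|A_{(r)}X\|\ge e^{-C_\eta r}(p/r)^{\eta r}\|X\|.
$$

*Proof.* For large $m$, let $\zeta$ be the positive part of $-\ln|\operatorname{tr}(EA_{(m)})|$. By Eq. (8) it has an exponential tail. Let $\mu(m)$ be the supremum of $\mathbb E\zeta/m$ over densities obeying our fixed bounds.

Take $r\ge m(D(X)+m)$. Starting next to $X$, mark an initial group of between $D(X)+3$ and $D(X)+m+6$ letters. After it, alternate blocks of $m$ unmarked letters with groups of three marked letters, ending with a marked group. Condition on the blocks.

When the marked letters range over $|\lambda|\le m$, Lemma 1(a) gives $\|A_{(r)}\|\le e^{Cr}$, with $C$ independent of $m$. On the other hand, integrating over the marked letters can replace the initial group by $EO$ and each later group by $E$. Since $EA_wE=\operatorname{tr}(EA_w)E$, some choice of marked letters in $|\lambda|\le R_0$ gives

$$
\|EA_{(r)}X\|\ge e^{-Cr-\sum_i\zeta_i}\|X\|,
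$$

where the $\zeta_i$ are the independent block variables. Lemma 2 with $R=m$ shows that, with conditional probability at least $1-p$,

$$
-\ln\frac{\|EA_{(r)}X\|}{\|X\|}\le\Big(Cr+\sum_i\zeta_i\Big)\left[C+\frac{3\ln(r/p^4)}{4\ln m}\right].\tag{9}
$$

Put $X=E$, integrate this tail bound, and let $r\to\infty$. For every large $m$,

$$
c_*:=\limsup_{r\to\infty}\frac{\mu(r)}{\ln r}\le\frac34\,\frac{C+\mu(m)}{\ln m}.
$$

Thus $c_*$ is finite. Letting $m\to\infty$ gives $c_*\le\frac34c_*$, so $c_*=0$.

Now fix $m$ with $3(C+\mu(m)+1)/\ln m\le\eta$. By Cramér's bound, $\sum_i\zeta_i\le r(\mu(m)+1)$ except with probability $e^{-r/C_\eta}$. Equation (9) proves the lemma. ∎

### C. Gluing segments

An event is *overwhelmingly likely* in a parameter $s$ if its failure probability is at most $C_as^{-a}$ for every $a$. Below, $C_a$ does not depend on the lengths or on $X$ and $Y$.

**Proposition 4.** Let $D'(Y)\le\sqrt s$. Suppose either that $X=1$, or that $n\ge s$ and $D(X)\le\sqrt n$. Then it is overwhelmingly likely that

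$$
\|YA_{(n)}X\|\ge e^{-s^2}\|Y\|\,\|A_{(n)}X\|.
$$

The mirror statement also holds.

*Proof.* First let $n\ge s$. Let $X_j$ be the result of applying $j$ factors to $X$. Call $j$ *good* if $n-j\ge s$ and $D(X_j)\le\sqrt{n-j}$. This depends only on the factors already applied, and $j=0$ is good.

Suppose $j$ is good and $\ell=n-j\ge2s$. Apply Lemma 3 with $r=\lfloor\ell/2\rfloor$ and $p=\ell^{-a-2}$. Except with conditional probability $2\ell^{-a-2}$, the mean of the losses $\ln(\|X_i\|/\|X_{i+1}\|)$ over the next $r$ steps is at most

$$
\kappa=C_\eta+\eta(a+3)\ln\ell .
$$

Each loss is at least $-C$, so some $i$ with $j<i<j+r$ has loss at most $2\kappa$. For $\eta$ small and $s$ large, Lemma 1(c) gives $D(X_i)\le e^{2C\kappa}\le\sqrt{\ell/2}$. Hence $i$ is good.

Summing over $\ell$, the last good index has $s\le n-j<2s$, except with probability $O(s^{-a})$. For each good $j$ in that range, apply Eq. (8) with $p=s^{-a-2}$. It gives $\|YX_n\|\ge e^{-C_as\ln s}\|Y\|\|X_j\|$, and $\|X_n\|\le C^s\|X_j\|$ completes this case.

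If $X=1$ and $n<s$, append $s-n$ independent factors on the right and use Eq. (8) directly. ∎

We also need to insert operators $\Delta$, possibly between different sectors. Fix $O$ and $O'$ in the sets $\mathcal W_n$ of the respective sectors. Call $\Delta\ne0$ *$s$-regular* if

$$
\|EO\Delta O'E\|\ge e^{-\sqrt s/2}\|\Delta\|.
$$

By Lemma 1(d), any fixed $\Delta\neq0$ is $s$-regular for suitable $O,O'$ and all large $s$. If $\Delta(\lambda)$ is a nonzero entire function of one random letter, Lemma 2 makes it overwhelmingly likely that $\Delta$ is $s$-regular and $\|\Delta\|\ge e^{-s}$, with $O,O'$ independent of $\lambda$.

**Corollary 5.** Let $\Delta$ be $s$-regular. Suppose either that $X=1$, or that $D(X)\le s^3$ and $n\ge s^6$. It is overwhelmingly likely that

$$
\|\Delta A_{(n)}X\|\ge e^{-2s^{12}}\|\Delta\|\|A_{(n)}\|\|X\|,\qquad D(\Delta A_{(n)}X)\le s^3.\tag{10}
$$

For independent products of any lengths, it is also overwhelmingly likely that

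$$
\|A_{(n')}\Delta A_{(n)}\|\ge e^{-3s^{12}}\|A_{(n')}\|\|\Delta\|\|A_{(n)}\|.\tag{11}
$$

*Proof.* For large $s$, $Y=EO\Delta$ has $D'(Y)\le\sqrt s$. Proposition 4 gives

$$
\|EO\Delta A_{(n)}X\|\ge e^{-2s^2}\|\Delta\|\|A_{(n)}X\|,
$$

which implies the depth bound. The mirror proposition, with parameter $s^6$ and $Y=1$, shows that multiplying an operator of depth at most $s^3$ by an independent product loses at most a factor $e^{-s^{12}}$ relative to the product of norms. Apply this first to $X$, and then to $\Delta A_{(n)}$. ∎

## IV. Application: Criticality of the Driven Ising Chain

### A. Convergence of the walk

Take $\Delta=1$ in Eq. (11). In each sector the gluing errors

$$
\mathcal L(i,j)+\mathcal L(j,l)-\mathcal L(i,l)\ge0
$$

have all moments bounded, uniformly in $i\le j\le l$. By Lemma 2, so does $\mathcal L(i,i+1)$. The mean of $\xi$ is thus additive up to a constant, and there is $\delta$ with

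$$
|\mathbb E\xi(0,n)-\delta n|\le C.\tag{12}
$$

Halve $[0,n]$ repeatedly. The errors at each level are independent, so the Marcinkiewicz–Zygmund inequality gives $\|\xi(0,n)-\delta n\|_p\le C_p\sqrt n$ for every $p$. The variance $v(n)$ then obeys $v(n+m)=v(n)+v(m)+O(\sqrt{n+m})$. By the de Bruijn–Erdős form of the subadditive lemma, $v(n)/n$ has a limit $\sigma^2$.

The mean in Eq. (12) is continuous under translations of the density, and $C$ is locally uniform. This proves (iv).

Fix $\eta>0$. Let $\mathcal G$ be the event that, throughout $[0,L]$,

- all gluing errors and all $|\mathcal L(i,i+1)|$ are at most $L^\eta$;
- $|\xi(i,j)-\delta(j-i)|\le L^\eta\sqrt{j-i}$;
- $\big|\ln|Z_\emptyset|-\mathcal L_{\rm r}(0,L)\big|\le L^\eta$.

This event is overwhelmingly likely in $L$. For the last item, the left boundary covector $\langle\emptyset|W\Pi_p$ has finite depth. The right boundary vector $\Lambda(h_L)\Pi_pW|\emptyset\rangle$ is a nonzero entire function of one letter, so its depth and log-norm have exponential tails. Now apply Proposition 4 and its mirror, with $s$ a small power of $L$.

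Let $\tilde V$ be the random walk whose independent steps are the centered values of $\xi$ on consecutive blocks of length $\ell$. On $\mathcal G$,

$$
V_j-V_i-\delta(j-i)=\tilde V_{\lfloor j/\ell\rfloor}-\tilde V_{\lfloor i/\ell\rfloor}+O\!\left(L^\eta\Big[\sqrt\ell+\frac{j-i}\ell\Big]\right).\tag{13}
$$

For $\ell=\lfloor L^{3/4}\rfloor$ and $\eta<1/8$, the error is $o(\sqrt L)$. The moment bounds give Lyapunov's condition, so Donsker's theorem for triangular arrays proves the Brownian limit.

### B. Decimation gives the quasienergies

Let $|I|=2k$. In Eq. (3), bound the boundary vectors and the cells meeting $I$ by constants, and bound each remaining segment by its norm. At most $k$ segments lie in the flipped sector. On $\mathcal G$, Eq. (2) therefore gives, for all $k$ at once,

$$
y_1+\dots+y_k\le G_k(V)+CkL^\eta.\tag{14}
$$

We prove the lower bound in a form that will also give the density of states. Divide the chain into $n_b$ blocks of length at least $L^\eta$. In each, choose at most $k_0$ disjoint intervals, as a function of the letters in that block, with $k_0$ fixed. Keep their endpoints at least $L^\eta$ from one another and from the block ends. Let $I$ contain the site $2j+1$ for each endpoint $j$. We claim that it is overwhelmingly likely that

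$$
\ln|Z_I/Z_\emptyset|\ge\sum_m\xi(i_m,j_m)-Ck_0n_bL^{2\eta}.\tag{15}
$$

At an endpoint the cell is replaced by $\Delta=\Lambda(h)\Pi_pW\Lambda(J)\Pi_{p'}W\Pi_{1-p}$. This is not identically zero: for $h=1$ and constant $J$, its kernel with a single time argument $t$ is $\pm\cos[(\pi-t)J]$ or $\pm\sin[(\pi-t)J]$.

Put $s=L^{\eta/7}$ and proceed from the right boundary. Condition on the blocks already passed, and suppose that they have produced a vector of depth at most $s^3$. For a fixed choice of endpoints in the next block, apply Eq. (10) at each endpoint, and with $\Delta=1$ at the end of the block. Each application restores the depth bound and loses at most $O(s^{12})$ in the logarithm.

A block admits only polynomially many choices, so the estimates hold for all of them simultaneously, including the one selected by its letters. A union bound covers all blocks. At the left boundary use Proposition 4 and its mirror. Summing the segment norms on $\mathcal G$ proves Eq. (15).

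Now use a single block and the $k$ intervals that attain $G_k(V)$. Moving their endpoints to enforce the spacing costs $O(k^2L^{2\eta})$. Equations (2), (14) and (15) give $y_k=\Gamma_k+O_k(L^{2\eta})$. Since $\Gamma_k\ge0$, $\ln(1/\epsilon_k)=\max(y_k,0)+O(1)$, and $\eta$ is arbitrary, (i) follows.

### C. The randomness cannot vanish

Suppose $\delta=0$. We must show that $\sigma>0$. The first step is to find words that favor one sector by an arbitrarily large factor, adapting Ref. [16].

Let $A$ act on all of $\mathcal F$. Let $\mathcal S$ be the norm closure of the scalar multiples of the $A_w$, with letters in the open set where the density is positive. This is a semigroup.

At $h=0$ and constant $J$, $A=P_0T(J)$ and $\operatorname{tr}A^2=z(J)^2$. By analyticity and Lidskii's theorem, some letter in the open set gives a compact $A$ with a nonzero eigenvalue. A subsequence of $A^n/\|A^n\|$ converges to a nonzero operator of finite rank.

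Let $\Omega\in\mathcal S$ be nonzero and of minimal rank $r$. Write $\Omega=\alpha\beta$, with $\beta$ onto $\mathbb C^r$ and $\alpha$ injective. The matrices $\beta g\alpha$, $g\in\mathcal S$, form a semigroup. By minimality, every nonzero matrix in its closure is invertible. Those with $|\det|=1$ are therefore bounded, and so form a compact group.

Thus, in a suitable basis, $\beta A_w\alpha$ is a scalar multiple of a unitary. This is a real-analytic condition on $w$, so it holds for all real words.

Suppose $\Omega$ is nonzero on the even sector. By Eq. (8), there are real words $u,v$ and a real $J$ with $\Omega A_uP_0T(J)A_v\Omega\ne0$. This operator has rank one, which forces $r=1$. Since $\Omega$ conserves parity, it then vanishes on the odd sector. In either case, $\Omega$ survives in exactly one sector.

Say this is the flipped sector; otherwise replace $\xi$ by $-\xi$. Approximating $\Omega$ gives, for every $K$, a set $\mathcal O$ of words of some length $m$ with positive probability on which $\xi(0,m)\ge K$. On $\mathcal O$, the flipped part of $A_w$ is $s$-regular for all $s\ge s_0$, with $O$, $O'$ and $s_0$ independent of $K$.

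Condition on such a word occupying the cells $(i,i+m]$. Use Eq. (11) in the flipped sector and submultiplicativity in the reference sector. With Eq. (12),

$$
\mathbb E[\xi(0,n)\mid w]\ge K+\mathbb E\xi(0,i)+\mathbb E\xi(i+m,n)-C\ge K-C',
$$

where $C'$ does not depend on $K$, $i$ or $n$. Choose $K$ so that this exceeds $\mathbb E\xi(0,n)+1$ for all $n$. Centered conditional expectations on disjoint blocks are orthogonal, so $v(n)\ge\lfloor n/m\rfloor\,\mathbb P(\mathcal O)$. Hence $\sigma>0$.

Each $\Gamma_k$ is continuous in the uniform norm, so the joint convergence in (ii) follows from (i). By Lévy's theorem, $\Gamma_1(B)=\max_{s\le t}(B_t-B_s)$ has the law of $\max_t|B_t|$, which is Eq. (4).

### D. The density of states

Let $\delta=0$, $\Gamma\to\infty$, $L=\lfloor\Gamma^4\rfloor$ and $\eta=1/40$. For $a>0$, put

$$
\mathcal M(a)=\sum_m(y_m-a\Gamma)_+=\max_{k\ge0}\,(y_1+\dots+y_k-ka\Gamma).
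$$

We show that

$$
\frac\Gamma L\,\mathbb E[\mathcal M(a);\mathcal G]\to\frac{\sigma^2}{2a}.\tag{16}
$$

For the upper bound, use Eqs. (13) and (14) with $\ell=\lfloor\Gamma^{3/2}\rfloor$. On $\mathcal G$,

$$
\mathcal M(a)\le\max_k[G_k(\tilde V)-k\Gamma']+o(L/\Gamma),\qquad\Gamma'=a\Gamma(1-o(1)).
$$

An ascent of height $d>\Gamma'$ crosses $[x,x+\Gamma']$ for a set of $x$ of measure $d-\Gamma'$. The maximum is therefore at most the number of upcrossings of $[x,x+\Gamma']$, integrated over $x$. By Doob's upcrossing inequality, its mean is at most

$$
\frac1{\Gamma'}\int\big[\mathbb E(\tilde V_{\rm end}-x)_+-(-x)_+\big]dx=\frac{\mathbb E\tilde V_{\rm end}^2}{2\Gamma'}=\frac{\sigma^2L}{2a\Gamma}(1+o(1)).
$$

For the lower bound, use Eq. (15) with blocks of length $\lfloor R\Gamma^2\rfloor$, merging the remainder into the last block. In each block choose at most $k_0$ intervals that maximize $\sum_m[\xi(i_m,j_m)-a\Gamma]$. The errors are $o(\Gamma)$ per block, and the exceptional events contribute negligibly by the moment bounds. The Brownian limit and Fatou's lemma bound the lower limit in Eq. (16) below by

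$$
R^{-1}\,\mathbb E\max_{k\le k_0}\big[G_k(\sigma B|_{[0,R]})-ka\big].
$$

Neveu and Pitman [18] showed that $\sigma B$ decomposes into independent, alternating ascents and descents of height at least $a$, with mean height $2a$ and mean duration $a^2/\sigma^2$. Selecting the ascents, and letting $k_0\to\infty$ and then $R\to\infty$, gives $\sigma^2/2a$. This proves Eq. (16).

The left side of Eq. (16) is convex in $a$, so its derivatives converge as well. The complement of $\mathcal G$ contributes at most $L\,\mathbb P(\mathcal G^c)$ to the count of levels. Therefore

$$
\mathbb E\,\#\{m:y_m>a\Gamma\}=\frac{\sigma^2L}{2a^2\Gamma^2}(1+o(1)).\tag{17}
$$

It remains to pass to the infinite chain. Cut a long chain into pieces of $L$ spins. Truncating the Dyson series for $U$ at order $\lceil\Gamma\rceil$ causes an error $o(e^{-2\Gamma})$ in norm, uniformly in the length. The truncated series for the cut and uncut chains differ by rank $O(\Gamma)$ per cut.

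The singular values of $1-e^{-i\theta}U$ are $2\sin(\epsilon_m/2)$, each twice. By the min-max principle, $N(e^{-\Gamma})$ lies between the mean counts per spin of an $L$-spin chain at thresholds $e^{-\Gamma}/2$ and $2e^{-\Gamma}$, up to $O(\Gamma/L)=O(\Gamma^{-3})$. Equation (17), with $a$ approaching one from either side, proves (iii). ∎

### E. Critical lines and multicritical points

Weak disorder changes $U$ by a small amount in norm, uniformly in $L$. This determines the sign of $\delta_\theta$ near gapped clean drives.

If the clean open chain has a uniform gap at $\theta$, then $\epsilon_1$ stays bounded below. Parts (i) and (ii) force $\delta_\theta<0$.

Suppose instead that the gap contains just one Majorana mode at each end. With weak disorder this pair stays isolated; let $\mathcal P$ be its spectral projection. Choose real unit vectors $u,v$ supported near opposite ends, such that $\mathcal Pu$ and $\mathcal Pv$ span an area of at least $1/2$. Since $U$ rotates their plane by $\theta\pm\epsilon_1$,

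$$
\sin\epsilon_1\le|\langle u,(U-U^T)\mathcal Pv\rangle|\le Ce^{-cL}.
$$

The last step is the Combes–Thomas resolvent estimate on a contour around the pair. Part (i) gives $\delta_\theta>0$.

Both signs occur for the purely sinusoidal model:

- Near $J=0$, $h=1/4$, both drifts are negative.
- Near $h=0$, $J=1/4$, we have $\delta_0>0$.
- Near $h(t)=\frac12+a\cos t$ with small $J\neq0$, we have $\delta_\pi>0$ whenever the Bessel function $\mathcal J_1(2a)$ is nonzero.

For the last case, pass to the frame rotating with the field. Then $U=-(1+2\pi J\mathsf K+O(J^2))$, uniformly in $L$. Here $\mathsf K$ is the Majorana matrix of an XY chain with couplings $[1\pm\mathcal J_1(2a)]/2$, which is gapped with one mode at each end. By (iv), every path of mean drives that joins opposite signs meets a critical point.

Finally, add the two half-period pulses to the waveforms. Let the mean drive be two-step, with $(\phi_J,\phi_h)\in[0,\pi]^2$, and let the disorder be weak. On the boundary of this square the clean chain decouples. The sides $\phi_J=0$, $\phi_h=0$, $\phi_J=\pi$ and $\phi_h=\pi$ have, respectively, no edge modes, $0$ modes, both kinds, and $\pi$ modes. Only one gap closes at each corner.

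The four boundary arcs between midpoints of sides thus carry $\delta_\pi<0$, $\delta_0>0$, $\delta_\pi>0$ and $\delta_0<0$, in cyclic order. The Poincaré–Miranda theorem gives a point with $\delta_0=\delta_\pi=0$. There, Eqs. (4) and (5) hold at both quasienergies.

## V. Concluding Remarks

We have shown that Floquet RSRG does not need a strong factor in the Floquet operator. Decimation can act on the walk $V$, which is defined for continuous drives and gives the logarithms of the lowest quasienergies to within any power of $L$. Under our assumption, every critical point at $0$ or $\pi$ has the spectrum of the random Ising fixed point, and a single number $\sigma_\theta$ fixes both the gap distribution and the Dyson singularity. This extends the free-fermion spectral predictions of Ref. [12] to continuous drives and arbitrary disorder strength, with a proof.

Several questions lie outside the theorem. We need disorder in both quadratures of the drive, although it may be arbitrarily weak. A drive with exactly the same phase on every site can have an additional symmetry, and would require a version of Lemma 1 in each symmetry sector. We have not treated spin correlations or entanglement, and we do not claim that the two walks are independent at a multicritical point. Finally, Eqs. (2) and (6) rely on free fermions, so the stability against interactions argued for in Ref. [12] remains unproved.
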